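# Stability of multibreathers at low coupling in lattices with hard and soft impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known stability criteria for multibreathers in Klein–Gordon lattices at low coupling require the excited oscillators to be all hard or all soft. We remove this restriction. For a connected cluster of $p$ hard and $q$ soft oscillators, in any dimension, we prove that a code is stable for some choice of impurities if and only if it has at most $q+1$ in-phase domains and at most $p+1$ anti-phase domains. We also find every combination of simple real and complex unstable multipliers that a code can have. In a chain, $\binom{p+q}{q}$ codes can be stable instead of one. In a homogeneous chain with an even potential, a single impurity of opposite hardness, far from both ends of the cluster, makes every code unstable.

## 1. Introduction

A multibreather is a time-periodic solution of a lattice of nonlinear oscillators that is continued from a state of the uncoupled lattice with several excited sites [1, 2]. Its stability at low coupling can be studied with Aubry's band theory [2, 3] or with an effective Hamiltonian [4], and the two methods agree [5].

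Cuevas, Archilla and Romero [6] considered a chain with one impurity. They showed that the impurity leaves the stability properties unchanged, and that only the in-phase and the staggered codes can be stable. Koukouloyannis and Kevrekidis [7] counted the unstable multipliers in homogeneous chains. Pelinovsky and Sakovich [8] and Parker *et al* [9] treated separated excited sites. In all these results the excited oscillators have the same hardness, which is an explicit hypothesis of the generalized stability theorem of [3]. With mixed hardness, the signs of the eigenvalues of the perturbation matrix no longer decide stability, and complex multipliers can leave $+1$ at arbitrarily small coupling.

In this paper we allow any number of impurities of either hardness, on any lattice. Theorem 1 lists the codes that can be stable, and Theorem 2 lists the possible instabilities of each code. Theorem 3 returns to the one-impurity chain of [6] and shows that its conclusion fails when the impurity has the opposite hardness to the host.

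The necessary conditions in Theorems 1 and 2 combine known ideas: the inertia bounds for signed Laplacians of Bronski and DeVille [10], and inertia counts for indefinite eigenvalue problems [11, 12]. To our knowledge, their sufficiency and Theorem 3 are new. The sufficiency proof separates scales, in the spirit of the Fisher–Fuller theorem [13] and of strong-bond decimation [14].

Section 2 describes the model and Section 3 gives the general theorems. Section 4 illustrates them with two and three sites, and Section 5 treats one impurity in a cluster of any length. Appendix A contains the reduction of the Floquet problem, and Appendix B the sufficiency proof.

## 2. The model

On a finite or infinite lattice with bounded coordination number, we consider

$$\ddot u_n+V_n'(u_n)+\varepsilon\sum_{m\sim n}C_{nm}(u_n-u_m)=0,\qquad \varepsilon>0 . \tag{1}$$

The constants $C_{nm}=C_{mn}$ are positive and bounded. The potentials belong to a finite family of smooth functions with $V_n'(0)=0$ and $V_n''(0)=\omega_n^2>0$.

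At $\varepsilon=0$ we excite $N$ sites, $2\le N<\infty$, which form a connected graph $\Gamma$. With $T=2\pi/\omega_b$, we assume the following.

* **(H1)** Each excited oscillator has an even orbit $\bar u_n(t)$ of minimal period $T$, with its maximum at $t=0$. At this orbit the frequency $\omega$ and the action $I$ satisfy $d\omega/dI\neq0$.
* **(H2)** $\omega_n+\omega_m\notin\omega_b\mathbb Z$ for all sites $n,m$ at rest, including $n=m$.

Define the effective masses

$$m_n=\frac{dI}{d\omega}=\frac1{\omega_b}\frac{dE_n}{d\omega},$$

where $E_n$ is the energy of the oscillator. A site is *hard* if $m_n>0$ and *soft* if $m_n<0$. There are $p$ hard and $q=N-p$ soft sites.

A *code* $\sigma\in\{\pm1\}^N$ selects $u_n^0(t)=\bar u_n(t)$ if $\sigma_n=1$, and $u_n^0(t)=\bar u_n(t+T/2)$ if $\sigma_n=-1$. We identify $\sigma$ with $-\sigma$. By the implicit function theorem, $u^0$ continues to an even $T$-periodic solution $u^\varepsilon$ of (1), smooth in $\varepsilon$ with values in $\ell^2$ [1, 8].

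The multibreather is *stable* if the spectrum of its Floquet operator lies on the unit circle. "At low coupling" means for all $0<\varepsilon<\varepsilon_0$, where $\varepsilon_0$ may depend on the lattice and the cluster.

For each bond of $\Gamma$, define the effective stiffness

$$k_{nm}=\frac{C_{nm}}{T\omega_b^2}\int_0^T\dot u_n^0\,\dot u_m^0\,dt . \tag{2}$$

Every $\bar u_n$ decreases on $(0,T/2)$ and increases on $(T/2,T)$. Hence $k_{nm}$ has the sign of $\sigma_n\sigma_m$: it is positive on *in-phase* bonds and negative on *anti-phase* bonds. Define symmetric $N\times N$ matrices by

$$M=\operatorname{diag}(m_n),\qquad x^TKx=\sum_{\text{bonds of }\Gamma}k_{nm}(x_n-x_m)^2 .$$

The matrix $K$ is congruent to the perturbation matrix $Q$ of [3, 6].

Let $a_+$ be the number of connected components of $\Gamma$ when only the in-phase bonds are kept. Let $a_-$ be the corresponding number for the anti-phase bonds. Isolated sites count as components. We call these components the in-phase and anti-phase *domains*. For $\varepsilon<0$, the two kinds of bond exchange roles in everything below.

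## 3. Stability theorems

The following reduction is known to leading order [3, 4, 5]. We need an exact symmetric form, which is proved in Appendix A.

**Lemma 1.** *For small $\varepsilon>0$ there are real symmetric matrices $M_\varepsilon\to M$ and $K_\varepsilon\to K$, and a vector $w_\varepsilon\to\mathbf 1=(1,\dots,1)^T$ with $K_\varepsilon w_\varepsilon=0$, with the following property. The $2N$ Floquet multipliers $\zeta$ near $1$ are given, with multiplicity, by*

$$\Big(\frac{\zeta-\zeta^{-1}}2\Big)^2=-\varepsilon T^2\lambda,\qquad \lambda\in\operatorname{spec}(M_\varepsilon^{-1}K_\varepsilon). \tag{3}$$

*The rest of the Floquet spectrum lies on the unit circle.*

Thus $\lambda\ge0$ gives a pair of multipliers on the circle, $\lambda<0$ gives a real unstable pair, and a non-real pair $\lambda,\bar\lambda$ gives an unstable quartet. We write $r$ for the number of real unstable pairs and $c$ for the number of quartets.

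Fix $\Gamma$, the hardness of each site, and the code. A *choice of impurities* is any choice of the $V_n$ and $C_{nm}$ that respects these data and (H1)–(H2).

**Theorem 1.** *Let $d=\max\{0,\ a_+-q-1,\ a_--p-1\}$. For every choice of impurities, $r\ge d$ at low coupling. For some choice, $r=d$ and $c=0$ at low coupling. In particular, the code can be stable if and only if*

$$a_+\le q+1\qquad\text{and}\qquad a_-\le p+1 . \tag{4}$$

Call $(r,c)$ *attainable* if, for some choice of impurities, it occurs at low coupling with all multipliers near $1$ simple, apart from the double multiplier $1$.

**Theorem 2.** *A pair $(r,c)$ of non-negative integers is attainable if and only if there are integers $\nu\in[a_+-1,\,N-a_-]$ and $\rho\in\{q-1,q\}$ such that*

$$r\equiv\nu+\rho \pmod 2,\qquad |\nu-\rho|\le r,\qquad r+2c\le\min\{\nu+\rho,\ 2N-2-\nu-\rho\}. \tag{5}$$

*Starting from any lattice with the given hardnesses, it is enough to change the $C_{nm}$ on $\Gamma$ and to rescale the potentials as $V_n(u)\mapsto\alpha_n^2V_n(u/\alpha_n)$.*

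### 3.1. Proof of the theorems

Write $i_\pm$ for the numbers of positive and negative eigenvalues of a symmetric matrix. Consider the vectors that are constant on each in-phase domain and vanish on one fixed domain. They form a space of dimension $a_+-1$. Since $\Gamma$ is connected, $K$ is negative definite on this space, and so is $K_\varepsilon$ for small $\varepsilon$. Arguing in the same way with the anti-phase domains, we obtain, as in [10],

$$i_-(K_\varepsilon)\ge a_+-1,\qquad i_+(K_\varepsilon)\ge a_--1 . \tag{6}$$

**The lower bound in Theorem 1.** The index $i_-(K_\varepsilon+sM_\varepsilon)$ is at least $a_+-1$ for small $s>0$, and it equals $q$ for large $s$. It changes only when $-s$ is an eigenvalue of $M_\varepsilon^{-1}K_\varepsilon$, and then by at most the multiplicity. Hence $r\ge a_+-1-q$. Using $i_+$ gives $r\ge a_--1-p$.

**Necessity in Theorem 2.** Suppose that the eigenvalues of $M_\varepsilon^{-1}K_\varepsilon$ are simple. Then $\mathbb R^N$ splits into real eigenlines and $c$ invariant planes, which are mutually orthogonal for both $M_\varepsilon$ and $K_\varepsilon$. A non-real eigenvector satisfies $\bar x^TM_\varepsilon x=\bar x^TK_\varepsilon x=0$, so both forms have signature $(1,1)$ on each plane.

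Let $z$ be the sign of $M_\varepsilon$ on the null line. Let $N_{hs}$ count the other real eigenlines on which $M_\varepsilon$ has sign $h$ and $K_\varepsilon$ has sign $s$. Then $r=N_{+-}+N_{-+}$, and Sylvester's law gives

$$i_h(M_\varepsilon)=N_{h+}+N_{h-}+c+\delta_{hz},\qquad i_s(K_\varepsilon)=N_{+s}+N_{-s}+c . \tag{7}$$

Put $\nu=i_-(K_\varepsilon)$ and $\rho=q-\delta_{-,z}$. By (6) and $K_\varepsilon w_\varepsilon=0$, we have $a_+-1\le\nu\le N-a_-$. Solving (7) gives

$$N_{+-}=\frac{r+\nu-\rho}2,\qquad N_{-+}=\frac{r-\nu+\rho}2,$$

$$N_{--}=\frac{\nu+\rho-r}2-c,\qquad N_{++}=N-1-\frac{\nu+\rho+r}2-c . \tag{8}$$

Conditions (5) say exactly that these four numbers are non-negative integers.

**Sufficiency in Theorem 2** is proved in Appendix B.

**Sharpness in Theorem 1.** The minimum of $|\nu-\rho|$ over the ranges in Theorem 2 is $d$, and it is reached with $0\le\rho\le N-1$. For such a minimizer, $(r,c)=(d,0)$ satisfies (5). ∎

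### 3.2. Consequences

In a chain with $\nu$ anti-phase bonds, $a_+=\nu+1$ and $a_-=N-\nu$. A code can therefore be stable if and only if

$$\nu=q-1\quad\text{or}\quad\nu=q,$$

wherever the soft sites and the anti-phase bonds lie. The number of such codes is $\binom{N-1}{q-1}+\binom{N-1}{q}=\binom Nq$.

For $q=0$ only the in-phase code remains, and for $q=N$ only the staggered one. These codes are stable for every choice of impurities, because $M_\varepsilon^{-1}K_\varepsilon$ is then the product of a definite matrix and a semidefinite matrix of the same sign. This recovers the rule of [6]. For $q=0$, conditions (5) reduce to $r=\nu$ and $c=0$, which is the count of [7].

If $0<q<N$, no code on any graph is stable for all choices of impurities. Indeed, $(|\nu-\rho|,0)$ is attainable for both values of $\rho$.

## 4. 2-site and 3-site breathers with an impurity

For two sites, the nontrivial eigenvalue of $M^{-1}K$ is $k_{12}(m_1+m_2)/(m_1m_2)$. If one site is hard and the other soft, the in-phase breather is stable when $m_1+m_2<0$. The anti-phase breather is stable when $m_1+m_2>0$.

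For three sites with a soft impurity at the centre, take masses $(1,-\mu,1)$ and stiffnesses $\pm\kappa$. The nontrivial eigenvalues are as follows.

| Code | Eigenvalues |
|---|---|
| $(1,1,1)$ | $\kappa,\quad \kappa(1-2/\mu)$ |
| $(-1,1,-1)$ | $-\kappa,\quad -\kappa(1-2/\mu)$ |
| $(1,1,-1)$ and its mirror image | $\pm\kappa\sqrt{1-2/\mu}$ |

For $\mu<2$ every code is unstable, the last ones through a quartet.

With the impurity at the edge, take masses $(1,1,-1/8)$ and stiffnesses $(1,-1)$. The nontrivial eigenvalues are $(9\pm\sqrt{21})/2$, which are positive and simple. The code $(1,1,-1)$, which is neither in-phase nor staggered, is then stable.

## 5. Multibreathers with an impurity

Consider a chain of identical hard oscillators whose orbit satisfies $\bar u(t+T/2)=-\bar u(t)$, as happens for an even single-well potential. Place a soft impurity, with an arbitrary potential, at $n=0$. The couplings are uniform, except that the two impurity bonds may take another common value. Excite the sites $-L,\dots,R$, so that $N=L+R+1$.

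By the symmetry of the host orbit, $|k_{nm}|$ does not depend on the code. After dividing $M$ and $K$ by positive constants, the host masses are $1$ and the host stiffnesses are $\pm1$. The impurity has mass $-\mu$ and its bonds have stiffness $\pm\kappa$, with $\mu,\kappa>0$.

**Theorem 3.** *At low coupling the following hold.*

1. *If $\mu>N-1$, the in-phase code is stable and all other codes are unstable.*
2. *If $\mu<N-1$ and $L=R$, all codes are unstable.*
3. *For every $\mu$ and $\kappa$ there is $L_0$ such that all codes are unstable whenever $L,R\ge L_0$.*

For a soft host with a hard impurity, replace $(M,K)$ by $(-M,-K)$. The theorem then holds with "staggered" in place of "in-phase".

The inequality $\mu>N-1$ means $\sum_n dE_n/d\omega<0$, so the threshold agrees with the energy criterion of [15]. The last example of Section 4 shows that some condition on the position of the impurity is needed in parts 2 and 3.

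### 5.1. Reduction to one anti-phase bond

Let $\mu\ne N-1$. Then $Y=\{x:\mathbf 1^TMx=0\}$ is an invariant complement of $\mathbf 1$. On $Y$, the form $K$ is nondegenerate, and its negative index is the number $\nu$ of anti-phase bonds. The negative index of $M$ on $Y$ is $0$ if $\mu>N-1$, and $1$ if $\mu<N-1$.

An eigenvalue of $M^{-1}K$ outside $[0,\infty)$ persists for small $\varepsilon$ and gives instability. Suppose there is none. Then $K+sM$ is nondegenerate on $Y$ for all $s\ge0$, so $K$ and $M$ have the same negative index on $Y$.

If $\mu>N-1$, this forces $\nu=0$. In that case $M_\varepsilon$ and $K_\varepsilon$ are both positive definite on the $M_\varepsilon$-orthogonal complement of $w_\varepsilon$, so the code is stable. This proves part 1.

If $\mu<N-1$, it forces $\nu=1$. Moreover, there must be a real $x\neq0$ with

$$Kx=\lambda Mx,\qquad \lambda>0,\qquad x^TKx=\lambda\,x^TMx\le0 . \tag{9}$$

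To see this, suppose that all real eigenvectors in $Y$ have $x^TMx>0$. There are then no Jordan chains, since $(K-\lambda M)y=Mx$ implies $x^TMx=0$. So $Y$ has an $M$-orthogonal basis of eigenvectors, and $M$ is positive on $Y$, a contradiction.

It remains to exclude (9) when $\nu=1$.

### 5.2. An inequality for a homogeneous segment

**Lemma 2.** *Let $\lambda>0$, and let $\xi_0,\dots,\xi_{L+1}$ be real numbers with $\xi_{L+1}=\xi_L$ and $\xi_{n+1}+\xi_{n-1}=(2-\lambda)\xi_n$ for $1\le n\le L$. Put*

$$\Phi=\xi_0-\xi_1,\qquad W=\sum_{n=2}^L(\xi_{n-1}-\xi_n)^2 .$$

*If $\Phi\xi_1>0$, then $W>2\Phi\xi_1$.*

*Proof.* For $L=1$ we have $\Phi\xi_1=-\lambda\xi_1^2\le0$, so $L\ge2$. Let $X=\sum_{n=1}^L\xi_n^2$. Summation by parts gives $W-\lambda X=\Phi\xi_1$.

The quantity $P=(\xi_{n-1}-\xi_n)^2+\lambda\xi_{n-1}\xi_n$ does not depend on $n$. Evaluating it at the two ends,

$$P=\lambda\xi_L^2=\Phi^2+\lambda\xi_1^2+\lambda\Phi\xi_1\ge2\sqrt\lambda\,\Phi\xi_1 .$$

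Summing it over $2\le n\le L$,

$$(L-\tfrac12)P=W+\lambda X-\tfrac\lambda2(\xi_1^2+W)\le 2W-\Phi\xi_1 .$$

If $W\le2\Phi\xi_1$, these inequalities give $(2L-1)\sqrt\lambda\le3$. Since $2\sin(\pi/2l)\ge3/l$ for $l\ge3$, we can write $\lambda=4\sin^2(\theta/2)$ with $0<(2L-1)\theta\le\pi$. Then $\xi_n=A\cos((L-n+\frac12)\theta)$, and

$$\Phi\xi_1=-2A^2\sin(L\theta)\sin(\theta/2)\cos((L-\tfrac12)\theta)\le0 .$$

This is a contradiction. ∎

### 5.3. Impurity at the centre

Let $L=R$. For use in Section 5.4 we also allow $L=R=\infty$, with $x\in\ell^2$. Suppose that (9) holds. After a reflection, the anti-phase bond is $(j-1,j)$ with $j\ge1$.

Write $k_n$ for the stiffness of the bond $(n-1,n)$, and put $f_n=k_n(x_{n-1}-x_n)$, with $f_{R+1}=0$. Define $g_n$ in the same way from $y_n=x_{-n}$ and the bonds on the left. Then

$$\lambda x_n=f_{n+1}-f_n,\qquad \lambda y_n=g_{n+1}-g_n\qquad(n\ge1),$$

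and $x^TKx$ is the sum of $(\text{force})^2/\text{stiffness}$ over all bonds.

The tails $(x_n)_{n\ge j}$ and $(y_n)_{n\ge j}$ solve the same recurrence with the same end condition. Hence they are multiples of one sequence, and the entering forces $f_j$ and $g_j$ are in the same ratio. For $L=\infty$, a nonzero tail exists only if $\lambda>4$, and it is then a multiple of $z_\lambda^n$ with $-1<z_\lambda<0$.

**Case $j=1$.** Write $x_n=\alpha\xi_n$ and $y_n=\beta\xi_n$ for $n\ge1$, with $\xi\ne0$ as in Lemma 2. Then $f_1=\alpha\Phi$ and $g_1=\beta\Phi$. We have $(\alpha,\beta)\ne(0,0)$, since otherwise $x=0$.

The relation $f_1+g_1=\kappa(x_1-y_1)$ reads $(\alpha+\beta)\Phi=\kappa(\alpha-\beta)\xi_1$. Therefore

$$x^TKx=(\alpha^2+\beta^2)W-\frac{(\alpha^2-\beta^2)\Phi^2}{\kappa}=(\alpha^2+\beta^2)W-(\alpha-\beta)^2\Phi\xi_1 .$$

There are three possibilities.

* If $\Phi\xi_1>0$, Lemma 2 gives $x^TKx>(\alpha+\beta)^2\Phi\xi_1\ge0$. This case does not arise for $L=\infty$.
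* If $\Phi\xi_1\le0$ and $L\ge2$, then $W>0$, so $x^TKx>0$.
* If $L=1$, then $x^TKx=\lambda\xi_1^2(\alpha-\beta)^2$. This is positive, since $\alpha=\beta$ would force $\alpha+\beta=0$.

Each possibility contradicts (9).

**Case $j\ge3$.** For any $j\ge2$ we must have $f_j\ne0$, since otherwise $x^TKx>0$. As $f_j=x_j-x_{j-1}$, the equations at the sites $j-1$ and $j$ give $f_{j-1}+f_{j+1}=(2+\lambda)f_j$. By the Cauchy–Schwarz inequality,

$$x^TKx\ge\frac{f_{j-1}^2}{k_{j-1}}+f_{j+1}^2-f_j^2\ge\Big(\frac{(2+\lambda)^2}{1+k_{j-1}}-1\Big)f_j^2 . \tag{10}$$

For $j\ge3$ we have $k_{j-1}=1$, so the right side is positive, contradicting (9). This case does not use $L=R$.

**Case $j=2$.** By (9) and (10), $(2+\lambda)^2\le1+\kappa$. Hence $\kappa>3$ and $\lambda<\kappa/4$. Normalize $f_2=1$, and put

$$g=g_2,\quad D=1-g,\quad A=\frac1{\kappa-\lambda},\quad B=x_2,\quad W=\sum_{n\ge3}f_n^2 .$$

Then $y_n=gx_n$ for $n\ge2$, and $W\ge f_3^2=(1+\lambda B)^2$. Moreover,

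$$x^TKx=(1+g^2)W+\frac{f_1^2+g_1^2}\kappa-(1-g^2). \tag{11}$$

By (9) and (11), $W\le1$, and so $B\le0$.

Subtracting the equations at the sites $\pm1$ gives $x_1-y_1=-AD$ and $f_1-g_1=\kappa AD$. Adding $1=x_2-x_1$ and $g=y_1-y_2$ then gives $1+g=D(A+B)$. In particular, $D\neq0$ and $1-g^2=D^2(A+B)$.

In (11), we now use $1+g^2\ge D^2/2$, $f_1^2+g_1^2\ge(f_1-g_1)^2/2$ and $\kappa A^2-2A\ge-1/\kappa$. We obtain

$$x^TKx\ge\frac{D^2}2\Big[(1-\lambda|B|)^2+2|B|-\frac1\kappa\Big].$$

If $|B|>1/(2\kappa)$, the bracket is positive. Otherwise $\lambda|B|<1/8$, and the bracket exceeds $49/64-1/3>0$. This contradicts (9) and completes the proof of part 2.

### 5.4. Impurity far from the ends

Suppose that part 3 fails. Then (9) has solutions with $\nu=1$ along a sequence of chains with $L,R\to\infty$. By the case $j\ge3$, the anti-phase bond is one of the four bonds closest to the impurity. Passing to a subsequence, we may assume that it is fixed.

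The inequality $x^TMx\le0$ reads $\sum_{n\ne0}x_n^2\le\mu x_0^2$, so we can normalize $x_0=1$. The eigenvalues $\lambda$ are bounded by the absolute row sums of $M^{-1}K$, which are uniformly bounded. A further subsequence converges site by site to a solution $x\in\ell^2$ of $Kx=\lambda Mx$ on the infinite chain. This solution has $x_0=1$ and $\lambda\ge0$, and $x^TMx\le0$ by Fatou's lemma.

If $\lambda=0$, all forces vanish and $x$ is constant, which is impossible. So $x$ satisfies (9) with $L=R=\infty$, and this was excluded in Section 5.3. ∎

## 6. Conclusions

When hard and soft oscillators are excited together, the rule "in-phase if hard, staggered if soft" is replaced by the domain count (4). This count is necessary and sufficient for a code to be stable for some impurities. For simple multipliers, the inertia relations (5) are the only restriction on the instabilities that can occur. In a homogeneous chain with an even potential, one impurity of opposite hardness deep inside the cluster leaves no stable code.

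These results concern spectral stability of finite connected clusters, and the coupling threshold may depend on the cluster. We have not treated clusters with several components, or nonlinear stability.

## Appendix A. Calculation of the reduced matrices

We prove Lemma 1. Let $\mathcal L$ be the coupling operator in (1), and let $\mathcal F_\varepsilon$ be the Floquet operator of

$$\ddot\xi+\big(V''(u^\varepsilon)+\varepsilon\mathcal L\big)\xi=0$$

on $\ell^2\times\ell^2$. It is smooth in $\varepsilon$ in operator norm, and it preserves the form $\Omega((\xi,\eta),(\xi',\eta'))=\xi\cdot\eta'-\eta\cdot\xi'$. Since $u^\varepsilon$ is even, $\mathcal R\mathcal F_\varepsilon\mathcal R=\mathcal F_\varepsilon^{-1}$, where $\mathcal R(\xi,\eta)=(\xi,-\eta)$.

**Sites at rest.** The spectrum of $\mathcal F_0$ consists of $1$ and the two finite sets $\Sigma_\pm=\{e^{\pm i\omega_nT}\}$, where $n$ runs over the sites at rest. By (H2), these three sets are disjoint.

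On the spectral subspace of $\Sigma_\pm$, the Hermitian form $i\Omega(\bar v,v)$ is uniformly definite. It remains so on the perturbed spectral subspace for small $\varepsilon$. There $\mathcal F_\varepsilon$ is unitary for an equivalent norm, so its spectrum lies on the unit circle. This is Krein's argument, as in [2].

**Excited sites.** Let $(\theta,I)$ be the angle–action variables of an excited site $n$, with $\theta=0$ at the turning point $u_n^0(0)$. At the initial point of the orbit, put

$$\mathbf a_n=\partial_\theta(u_n,\dot u_n)=(0,\ddot u_n^0(0)/\omega_b),\qquad \mathbf b_n=\partial_I(u_n,\dot u_n)=(\partial_Iu_n^0(0),0).$$

These vectors satisfy

$$\Omega(\mathbf a_n,\mathbf b_m)=\delta_{nm},\qquad \mathcal F_0\mathbf a_n=\mathbf a_n,\qquad \mathcal F_0\mathbf b_n=\mathbf b_n+(T/m_n)\,\mathbf a_n .$$

The spectral projection of $\mathcal F_\varepsilon$ for the multipliers near $1$ is real, has rank $2N$, and commutes with $\mathcal R$. Project the $\mathbf a_n$ and $\mathbf b_n$ with it, and recombine the projected $\mathbf b_n$ so that $\Omega(\mathbf a_n^\varepsilon,\mathbf b_m^\varepsilon)=\delta_{nm}$. This gives a smooth symplectic basis of its range, in which $\mathcal R=\operatorname{diag}(-I,I)$.

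Let $F_{ij}$ be the blocks of $\mathcal F_\varepsilon$ in this basis. Computing the inverse once by symplecticity and once by reversibility,

$$\begin{pmatrix}F_{22}^T&-F_{12}^T\\-F_{21}^T&F_{11}^T\end{pmatrix}=\begin{pmatrix}F_{11}&-F_{12}\\-F_{21}&F_{22}\end{pmatrix}.$$

So $F_{12}$ and $F_{21}$ are symmetric, and

$$\tfrac12(\mathcal F_\varepsilon-\mathcal F_\varepsilon^{-1})=\begin{pmatrix}0&F_{12}\\F_{21}&0\end{pmatrix}.$$

With $M_\varepsilon=TF_{12}^{-1}$ and $K_\varepsilon=-F_{21}/(\varepsilon T)$, this gives (3). At $\varepsilon=0$ we have $F_{12}=TM^{-1}$ and $F_{21}=0$. In particular, $M_\varepsilon\to M$.

The phase mode $(0,\ddot u^\varepsilon(0)/\omega_b)$ is fixed by $\mathcal F_\varepsilon$. It is a combination of the $\mathbf a_n^\varepsilon$ with coefficients $w_\varepsilon\to\mathbf 1$. Hence $K_\varepsilon w_\varepsilon=0$.

**The limit of $K_\varepsilon$.** For $v_\varepsilon=\sum_n x_n\mathbf a_n^\varepsilon$ we have $x^TF_{21}x=\Omega(v_\varepsilon,\mathcal F_\varepsilon v_\varepsilon)$. Differentiate at $\varepsilon=0$. The two terms containing $\partial_\varepsilon v_\varepsilon$ cancel, because $\mathcal F_0$ is symplectic and fixes $v_0$. Variation of constants then gives

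$$\partial_\varepsilon\,x^TF_{21}x=-\int_0^T\xi\cdot\big(V'''(u^0)u^1+\mathcal L\big)\xi\,dt,$$

where $\xi_n=x_n\dot u_n^0/\omega_b$ and $u^1=\partial_\varepsilon u^\varepsilon|_{\varepsilon=0}$.

The function $u^1$ solves $\ddot u^1+V''(u^0)u^1+\mathcal Lu^0=0$. Differentiate the $n$th equation in $t$, multiply by $\dot u_n^0$, and integrate over a period. With $J_{nm}=\int_0^T\dot u^0_n\dot u^0_m\,dt$, the result is

$$\int_0^TV_n'''(u_n^0)\,u_n^1\,(\dot u_n^0)^2\,dt=-\sum_m\mathcal L_{nm}J_{nm}.$$

Therefore

$$\partial_\varepsilon\,x^TF_{21}x=-\omega_b^{-2}\sum_{n,m}\mathcal L_{nm}J_{nm}(x_nx_m-x_n^2)=-T\,x^TKx ,$$

and $K_\varepsilon\to K$. ∎

## Appendix B. Demonstration of the sufficiency of the inertia conditions

We first treat trees, with arbitrary nonzero masses and stiffnesses.

**Proposition.** *Give each site and each bond of a tree a sign. Let $N_{hs}\ge0$ and $c\ge0$ be integers, and let $z$ be a sign. Suppose that, for each $h$ and $s$, the tree has $N_{h+}+N_{h-}+c+\delta_{hz}$ sites of sign $h$ and $N_{+s}+N_{-s}+c$ bonds of sign $s$. Then there are masses and stiffnesses with these signs such that $M^{-1}K$ has simple eigenvalues, of which exactly $N_{+-}+N_{-+}$ are negative and $2c$ are non-real.*

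The proof is by induction on the number of sites, the case of one site being trivial. Each step makes one or two bonds very stiff.

### B.1. Stiff bonds

For a bond $e=(n,m)$, define $\beta_e$ by $\beta_e^Tx=x_n-x_m$. Give the bonds in a set $\mathcal E$ the stiffnesses $k_e/t$, with $t>0$ small. Then

$$H(t):=tM^{-1}K=M^{-1}\sum_{e\in\mathcal E}k_e\beta_e\beta_e^T+tM^{-1}K',$$

where $K'$ contains the other bonds. The *contracted tree* is obtained by merging the sites joined by $\mathcal E$ and adding their masses. Assume that the merged masses are nonzero.

Let $U=\{x:\beta_e^Tx=0\text{ for all }e\in\mathcal E\}$. The restrictions of $M$ and $K'$ to $U$ are the matrices of the contracted tree, and $H(0)$ vanishes on $U$. The $M$-orthogonal complement of $U$ has the basis $M^{-1}\beta_e$, $e\in\mathcal E$. In this basis $H(0)$ is the invertible matrix $\operatorname{diag}(k_e)\,G$, where

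$$G_{ee'}=\beta_e^TM^{-1}\beta_{e'} .$$

By first-order perturbation theory for a semisimple eigenvalue [16, Ch. II, §2.3], the spectrum of $M^{-1}K$ splits into two parts as $t\to0$.

* The *slow* eigenvalues converge to those of the contracted tree.
* The *fast* eigenvalues, multiplied by $t$, converge to those of $\operatorname{diag}(k_e)\,G$.

The convergence is uniform for $k_e$ in compact sets of nonzero values. If the contracted tree has simple eigenvalues, the slow ones stay simple and keep their nature: positive, negative, non-real or zero. The zero eigenvalue persists because $K\mathbf 1=0$.

### B.2. The induction step when $c=0$

There is a pair $(h,s)$ with $N_{hs}>0$ such that some bond $e$ of sign $s$ has an end $v$ of sign $h$. Suppose not. A bond of sign $s$ has $N_{hs}>0$ for some $h$, so both its ends have sign $-h$. By connectedness, all sites then have the same sign $-h$. But $N_{hs}>0$ requires a site of sign $h$.

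Contract $e$, and give the merged site the sign of the other end $v'$. The contracted tree satisfies the hypothesis with $N_{hs}$ lowered by one, so we choose its parameters by induction.

Split the merged mass as $m_v+m_{v'}$, with $m_v=h\delta$ and $\delta>0$ small. Then $m_{v'}$ has the required sign, and $G=1/m_v+1/m_{v'}$ has sign $h$. Taking $k_e=s$ and $t$ small adds one fast eigenvalue of sign $hs$, as required.

### B.3. The induction step when $c\ge1$

Both signs now occur among the sites and among the bonds. So there are a positive bond $e_1$ and a negative bond $e_2$ with ends $v_1\in e_1$ and $v_2\in e_2$ of opposite signs. Otherwise all sites would have the same sign. Let $h$ be the sign of $v_1$.

Contract both bonds. Each merged group contains exactly one site other than $v_1$ and $v_2$, and we give the group the sign of that site. The contracted tree satisfies the hypothesis with $c$ lowered by one, so we choose its parameters by induction.

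Put $m_{v_1}=h\delta$ and $m_{v_2}=-2h\delta$, and give the remainder of each merged mass to the remaining site. As $\delta\to0$,

$$G=\frac h\delta\Big(\eta_1\eta_1^T-\tfrac12\eta_2\eta_2^T\Big)+O(1),\qquad \eta_i=\big(\beta_{e_1}(v_i),\beta_{e_2}(v_i)\big)^T .$$

The vectors $\eta_1$ and $\eta_2$ are independent, because the two bonds share at most one site. Their entries are $0$ or $\pm1$. We can therefore fix $\delta$ so small that all masses have the required signs, $\det G<0$, and $G_{11}G_{22}\ne0$. It remains to make the two fast eigenvalues non-real.

**Adjacent bonds.** Here $G_{12}\neq0$. Take $k_{e_1}=|G_{22}|$ and $k_{e_2}=-|G_{11}|$. The discriminant of the characteristic polynomial of $\operatorname{diag}(k_e)\,G$ is

$$\big(|G_{22}|G_{11}+|G_{11}|G_{22}\big)^2-4|G_{11}G_{22}|G_{12}^2 .$$

It is negative if $G_{11}G_{22}<0$. If $G_{11}G_{22}>0$, it equals $4G_{11}G_{22}\det G$, which is also negative. So the fast eigenvalues are non-real for small $t$.

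**Disjoint bonds.** Here $G$ is diagonal, with entries of signs $h$ and $-h$. Take $k_{e_1}=\tau/|G_{11}|$ and $k_{e_2}=-1/|G_{22}|$, with $\tau\in[\frac12,2]$. Then $\operatorname{diag}(k_e)\,G=\operatorname{diag}(h\tau,h)$.

Project $M^{-1}\beta_{e_1}$ and $M^{-1}\beta_{e_2}$ onto the fast invariant plane of $H(t)$, and orthonormalize them with respect to $M$. This gives a basis, continuous in $(t,\tau)$, with Gram matrix $\operatorname{diag}(h,-h)$. Since $H(t)$ is $M$-symmetric, its matrix in this basis has the form

$$\begin{pmatrix}\vartheta_1&\gamma\\-\gamma&\vartheta_2\end{pmatrix},\qquad (\vartheta_1,\vartheta_2)\to(h\tau,h)\quad\text{uniformly as }t\to0 .$$

For each small $t$, the intermediate value theorem gives a $\tau$ with $\vartheta_1=\vartheta_2$. The fast eigenvalues are then $(\vartheta_1\pm i\gamma)/t$.

We must show that $\gamma\ne0$. If $\gamma=0$, then $K-\lambda M$ has a two-dimensional kernel at $\lambda=\vartheta_1/t$. Consider the shortest path that contains both bonds. The principal block of $K$ on the sites off this path does not depend on $t$ or $\tau$. Since $|\lambda|$ is large, the corresponding block of $K-\lambda M$ is invertible.

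Each component off the path is attached to exactly one site of the path. Eliminating these components therefore changes only the diagonal entries on the path. What remains is a tridiagonal matrix with nonzero off-diagonal entries, whose kernel has dimension at most one. Hence $\gamma\neq0$, and the Proposition is proved. ∎

### B.4. From trees to lattices

Let $r,c,\nu,\rho$ be as in Theorem 2. By first spanning each in-phase domain, we obtain a spanning tree of $\Gamma$ with $a_+-1$ anti-phase bonds. By first spanning each anti-phase domain, we obtain one with $N-a_-$. Any two spanning trees are connected by exchanges of single bonds. Hence some spanning tree has exactly $\nu$ anti-phase bonds.

Define $N_{hs}$ by (8), and put $z=+$ if $\rho=q$ and $z=-$ otherwise. These data satisfy the hypothesis of the Proposition on that tree. Apply it, and give the remaining bonds of $\Gamma$ small stiffnesses of the prescribed signs. The eigenvalues stay simple and keep their nature.

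The rescaling $V_n(u)\mapsto\alpha_n^2V_n(u/\alpha_n)$ multiplies the orbits by $\alpha_n$, preserves their frequencies, and multiplies $m_n$ by $\alpha_n^2$. It therefore produces any masses with the given signs. By (2), a suitable choice of the $C_{nm}>0$ then produces any stiffnesses with the given signs.

Finally, simple eigenvalues keep their nature when $(M,K)$ is replaced by $(M_\varepsilon,K_\varepsilon)$, and the zero eigenvalue persists because $K_\varepsilon w_\varepsilon=0$. By Lemma 1, $(r,c)$ is attainable. This completes the proof of Theorem 2. ∎

## References

1. R S MacKay and S Aubry. Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators. *Nonlinearity* 7:1623, 1994.
2. S Aubry. Breathers in nonlinear lattices: existence, linear stability and quantization. *Physica D* 103:201, 1997.
3. J F R Archilla, J Cuevas, B Sánchez-Rey and A Álvarez. Demonstration of the stability or instability of multibreathers at low coupling. *Physica D* 180:235, 2003.
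4. T Ahn, R S MacKay and J-A Sepulchre. Dynamics of relative phases: generalised multibreathers. *Nonlinear Dynamics* 25:157, 2001.
5. J Cuevas, V Koukouloyannis, P G Kevrekidis and J F R Archilla. Multibreather and vortex breather stability in Klein–Gordon lattices: equivalence between two different approaches. arXiv:1006.0346.
6. J Cuevas, J F R Archilla and F R Romero. Effect of the introduction of impurities on the stability properties of multibreathers at low coupling. arXiv:nlin/0407009.
7. V Koukouloyannis and P G Kevrekidis. On the stability of multibreathers in Klein–Gordon chains. arXiv:0902.3990.
8. D Pelinovsky and A Sakovich. Multi-site breathers in Klein–Gordon lattices: stability, resonances and bifurcations. *Nonlinearity* 25:3423, 2012.
9. R Parker, J Cuevas-Maraver, P G Kevrekidis and A Aceves. Revisiting multi-breathers in the discrete Klein–Gordon equation: a spatial dynamics approach. arXiv:2204.11349.
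10. J C Bronski and L DeVille. Spectral theory for networks with attractive and repulsive interactions. arXiv:1303.0718.
11. T Kapitula, P G Kevrekidis and B Sandstede. Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems. *Physica D* 195:263, 2004.
12. Y Nakatsukasa and V Noferini. Inertia laws and localization of real eigenvalues for generalized indefinite eigenvalue problems. arXiv:1711.00495.
13. M E Fisher and A T Fuller. On the stabilization of matrices and the convergence of linear iterative processes. *Proc. Cambridge Philos. Soc.* 54:417, 1958.
14. C Dasgupta and S-K Ma. Low-temperature properties of the random Heisenberg antiferromagnetic chain. *Phys. Rev. B* 22:1305, 1980.
15. P G Kevrekidis, J Cuevas-Maraver and D E Pelinovsky. Energy criterion for the spectral stability of discrete breathers. *Phys. Rev. Lett.* 117:094101, 2016.
16. T Kato. *Perturbation Theory for Linear Operators*. Springer, 2nd edition, 1976.
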